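\documentclass[10pt]{iopart}
\usepackage{amssymb,bm}
\newcommand{\ip}{\int_{\bf p}}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\Ham}{\mathcal{H}}
\newtheorem{result}{Result}

\begin{document}

\title[Solution of the quadratic approximation]{Solution of the quadratic approximation for a Bose gas with condensate: general nonlocal potentials, finite temperatures, and the origin of the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the coupled equations that fix the condensate density and the chemical potential in the quadratic approximation of the Bogoliubov model. Their gapped solutions were previously computed numerically, at zero temperature, for three nonlocal potentials. For every bounded square-integrable interaction $\nu({\bf p})$ that is continuous and positive at ${\bf p}=0$, and at every temperature, we prove that the grand potential has at most one local minimum in the condensate density. The spectrum at this minimum always has a gap, for which we give a lower bound. For radial repulsive potentials, solutions exist only in a bounded region of densities and temperatures. In the dilute limit they depend on a single number $b$, the relative size of the second Born term. The zero-temperature gap is $\nu(0)n\sqrt{b(b+2)}$, stability requires $b\leq1$, and the solution disappears at $[b/(b+2)]^{2/3}$ times the ideal-gas condensation temperature. At weak coupling the stable branch ends with a nonzero gap whose leading behavior is universal. Finally, we obtain a sum rule for the untruncated Hamiltonian with a $c$-number condensate. It shows, without perturbation theory, that the same variational condition then excludes the gap.
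\end{abstract}

\maketitle

\section{Introduction}

Bogoliubov's theory of a weakly interacting Bose gas \cite{Bogoliubov} preceded the observation of Bose-Einstein condensation in alkali vapors \cite{Anderson,Davis} by almost half a century, and it remains the starting point for describing these systems. It involves two steps. The operators of the zero mode are first replaced by a $c$-number, and the Hamiltonian is then truncated at second order in the remaining operators. The first step gives the exact pressure, provided that the condensate density $n_0$ minimizes the grand potential \cite{Ginibre,LSY}. The second step is an approximation, and its outcome depends on how $n_0$ is related to the chemical potential $\mu$.

The usual choice is $\mu=\nu(0)n_0$, where $\nu({\bf p})$ is the Fourier transform of the interaction. It is the lowest order of the Hugenholtz-Pines relation \cite{Beliaev,HP} and yields a phonon spectrum. Schemes that fix their parameters variationally tend to produce a gap instead \cite{GA,SS,CDZ}.

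Bulakhov {\it et al} \cite{Source} imposed the variational condition on the truncated Hamiltonian itself and coupled it to the equation for the particle number. They showed that these equations have no solution for the contact interaction. For three nonlocal potentials they found solutions numerically at zero temperature, all with a gap in the single-particle spectrum. They expected other potentials to behave in the same way, and suggested that the gap may belong to the real gas, since the argument of Ref.~\cite{HP} relies on perturbation series. It was left open whether the solutions are unique, whether they are minima, and how far they extend in density and temperature.

The closest rigorous work is that of Bru and Zagrebnov \cite{BZ,ZB}. They computed the pressure of the truncated Hamiltonian with an operator zero mode, for $\nu\geq0$ and $\mu\leq0$, by minimizing the same function of $n_0$. They found a gapped condensate when the second Born term exceeds the first. For $\mu>0$ that model has no finite pressure \cite{AVZ,ZB}, so their solution does not cover the dilute gas with $\mu>0$ considered in Ref.~\cite{Source}. Later variational studies \cite{NRS,HFB25} treat the Hartree-Fock-Bogoliubov equations, which are different because they retain the quartic term. For the full Hamiltonian, a recent preprint establishes Bogoliubov's depletion formula in the thermodynamic limit \cite{OpenAI}, and Derezi\'nski and Pettinari \cite{DP} show that the first perturbative correction to the dispersion is linear at small momenta.

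In this paper, we answer the above questions for a general class of potentials and at all temperatures. The main observation is that the second derivative of the grand potential is a concave function of $n_0$, whatever the shape or strength of the interaction. This gives uniqueness of the minimum. An infrared estimate of the same derivative shows that every minimum is gapped. We then determine where the minimum exists and compute its gap. We also prove that the gap is absent when the variational condition is applied without truncation.

The material is arranged in the following way. Sec.~\ref{sec2} presents the equations and establishes uniqueness and the gap. Sec.~\ref{sec3} describes the region in which they can be solved. In Sec.~\ref{sec4} we compute the observables in the dilute and weak-coupling limits. Sec.~\ref{sec5} treats the untruncated Hamiltonian, and Sec.~\ref{sec6} collects the conclusions. Two longer calculations are given in the appendices.

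\section{General equations and stability of their solutions}\label{sec2}

We use units $\hbar=2m=k_B=1$ and write $\ip$ for $\int d^3p/(2\pi)^3$. Consider bosons in a periodic box of volume $\Vol$. After the $c$-number replacement the field operator is
\[
\psi({\bf x})=\sqrt{n_0}+\Vol^{-1/2}\sum_{{\bf p}\neq0}a_{\bf p}e^{i{\bf px}},
\]
and the Gibbs state is determined by
\begin{eqnarray}
\Ham=\int d{\bf x}\,(\nabla\psi^\dagger\nabla\psi-\mu\psi^\dagger\psi)+U,\nonumber\\
U=\frac12\int d{\bf x}\,d{\bf y}\,V({\bf x}-{\bf y})\,\psi^\dagger({\bf x})\psi^\dagger({\bf y})\psi({\bf y})\psi({\bf x}).\label{H}
\end{eqnarray}
In Secs.~\ref{sec2}--\ref{sec4} we assume that the Fourier transform $\nu({\bf p})$ of $V$ is real, even, bounded, square integrable and continuous at ${\bf p}=0$, and that
\[
g\equiv\nu(0)=8\pi a>0 .
\]
Here $a$ is the scattering length in the first Born approximation. Both $V$ and $\nu$ may change sign. We fix $p_0>0$ such that $g/2\leq\nu({\bf p})\leq3g/2$ for $p\leq p_0$.

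Dropping the terms of third and fourth order in $a_{\bf p}$, $a^\dagger_{\bf p}$ leaves
\[
\Vol\left(\frac{gn_0^2}{2}-\mu n_0\right)+\sum_{{\bf p}\neq0}\left[\alpha\,a^\dagger_{\bf p}a_{\bf p}+\frac{n_0\nu}{2}(a^\dagger_{\bf p}a^\dagger_{-{\bf p}}+a_{\bf p}a_{-{\bf p}})\right],
\]
where $\alpha=(A+B)/2$ and
\begin{equation}\label{AB}
A=p^2+\delta,\qquad B=A+2n_0\nu({\bf p}),\qquad \delta=gn_0-\mu .
\end{equation}
This operator is bounded from below only if $A,B\geq0$. The quasiparticle energy and the gap are then
\begin{equation}\label{omega}
\omega=\sqrt{AB},\qquad \omega_0=\sqrt{\delta(\delta+2gn_0)} .
\end{equation}
We call $(n_0,\delta)$ {\it admissible} if $n_0>0$, $\delta\geq0$ and $\inf_{p>p_0}B>0$. The last condition says that a roton minimum, if present, lies above zero. Only admissible points are counted as solutions. At fixed $\mu$ the admissible values of $n_0$ form an interval, because $A$ and $B$ are linear in $n_0$.

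In the thermodynamic limit the grand potential per unit volume is
\begin{equation}\label{W}
W=\frac{gn_0^2}{2}-\mu n_0+\Phi(n_0,\delta),\qquad \Phi=\ip\left[h(\omega)-\frac{\alpha}{2}\right],
\end{equation}
where $h(\omega)=T\ln[2\sinh(\omega/2T)]$, with $h=\omega/2$ at $T=0$. Let $f=(e^{\omega/T}-1)^{-1}$ and define
\begin{eqnarray}
n_1=\frac{\partial\Phi}{\partial\delta}=\ip\left[\frac{\alpha}{\omega}\left(f+\frac12\right)-\frac12\right],\label{n1}\\
K=-\frac{\partial\Phi}{\partial n_0}=\ip\nu\left[\frac12-\frac{A}{\omega}\left(f+\frac12\right)\right].\label{K}
\end{eqnarray}
A prime on $W$ or $\omega$ denotes the derivative with respect to $n_0$ at fixed $\mu$ and $T$. The coupled equations of Ref.~\cite{Source} then read
\begin{equation}\label{eqs}
n=n_0+n_1,\qquad W'=\delta+gn_1-K=0,
\end{equation}
with $n$ the total density. The integrands in Eqs.~(\ref{W})--(\ref{K}) are at most of order $p^{-2}$ at small $p$. At large $p$ they are of order $\nu^2/p^2$, up to exponentially small terms. The integrals are therefore continuous at admissible points and smooth in $(n_0,\delta)$ for $\delta>0$.

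To decide which solutions are minima, we need the second derivative. Suppose that $A$ and $B$ depend linearly on a parameter $t$, with rates $\dot A$ and $\dot B$. Since $dh/d\omega=f+1/2$ and $d^2h/d\omega^2=-f(1+f)/T$, we have
\begin{equation}\label{hess}
-\frac{d^2h}{dt^2}=\left(f+\frac12\right)\frac{(A\dot B-\dot AB)^2}{4\omega^3}+\frac{f(1+f)}{T}\,\frac{(A\dot B+\dot AB)^2}{4\omega^2}.
\end{equation}
Terms containing $f$ are omitted at $T=0$. Both terms are nonnegative, so $\Phi$ is concave in $(n_0,\delta)$.

For $t=n_0$ at fixed $\mu$ the rates are $\dot A=g$ and $\dot B=g+2\nu$. The combination
\[
A\dot B-\dot AB=2\nu\,(p^2-\mu)
\]
does not depend on $n_0$. Using $(A\dot B+\dot AB)^2=(A\dot B-\dot AB)^2+4\dot A\dot B\omega^2$, we obtain $W''=g-\chi$, where $\chi=\ip\chi_{\bf p}$ and
\begin{equation}\label{chi}
\chi_{\bf p}=\nu^2(p^2-\mu)^2\left[\frac{f+1/2}{\omega^3}+\frac{f(1+f)}{T\omega^2}\right]+g(g+2\nu)\frac{f(1+f)}{T}.
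\end{equation}

We now show that $\chi_{\bf p}$ is a convex function of $n_0$ for every ${\bf p}$. Suppose first that $T=0$ or $g+2\nu({\bf p})\geq0$. The functions $f=\sum_{j\geq1}e^{-j\omega/T}$, $f(1+f)=\sum_{j\geq1}je^{-j\omega/T}$ and $1/\omega$ are positive, decreasing and convex in $\omega$, and so are their products. Hence $\chi_{\bf p}$ is a convex nonincreasing function of $\omega$, with coefficients independent of $n_0$. Moreover, $\omega''=-\nu^2(p^2-\mu)^2/\omega^3\leq0$. A convex nonincreasing function of a concave function is convex, which proves the claim in this case.

Suppose next that $T>0$ and $g+2\nu({\bf p})<0$. The product formula for $\sinh$ gives
\[
h=\frac T2\ln\frac{AB}{T^2}+T\sum_{j\geq1}\ln\left[1+\frac{AB}{(2\pi jT)^2}\right].
\]
Since $\dot A\dot B<0$, the argument of each logarithm is a downward parabola in $n_0$ that is positive on the admissible interval. It therefore has two real roots $x_\pm$ outside this interval. Its contribution to $\chi_{\bf p}$ is a positive multiple of $(n_0-x_+)^{-2}+(n_0-x_-)^{-2}$, which is convex.

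For $p\leq p_0$ and $p^2\neq\mu$ the convexity is strict, because $\omega$ is strictly increasing in $n_0$. Thus $W''$ is strictly concave, and the set where $W''>0$ is a single interval. On it $W'$ increases and has at most one zero. We call a solution with $W''>0$ {\it stable}. A solution with $W''=0$ is not a local minimum, since strict concavity makes $W''$ negative on at least one side of it.

It remains to examine small $\delta$. Put
\[
q^2=\min(p_0^2,\,gn_0/4)
\]
and suppose that $\delta\leq q^2$. For $p\leq q$ we have $\nu\geq g/2$, $|p^2-\mu|\geq gn_0/2$ and $B\leq4gn_0$. We keep only the first term of Eq.~(\ref{hess}) and use either $f+1/2\geq1/2$ or $f+1/2\geq T/\omega$. With positive numerical constants $c_i$, this gives
\begin{eqnarray}
\chi\geq c_1g^2\sqrt{gn_0}\int_{\sqrt\delta}^{q}\frac{p^2dp}{(p^2+\delta)^{3/2}}\geq c_2\,g^2\sqrt{gn_0}\,\ln\frac{q^2}{\delta},\label{ir0}\\
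\chi\geq c_3g^2T\int_0^{\sqrt\delta}\frac{p^2dp}{(p^2+\delta)^2}\geq c_4\,\frac{g^2T}{\sqrt\delta}.\label{irT}
\end{eqnarray}
In particular, $W''\to-\infty$ as $\delta\to0$. If $W'$ vanishes at $\delta=0$, it is negative at slightly larger $n_0$, so this point is not a minimum. The local minima are therefore exactly the stable solutions. Inserting $\chi<g$ into Eqs.~(\ref{ir0}) and (\ref{irT}), we reach the following conclusion.

\begin{result}\label{R1}
For every potential in the above class, every $\mu$ and every $T\geq0$, at most one solution of $W'=0$ is a local minimum of $W$. Its spectrum has a gap, with $\omega_0^2\geq2gn_0\delta$ and
\begin{equation}\label{gapbound}
\delta\geq q^2\exp\left(-\frac{C}{\sqrt{g^3n_0}}\right),\qquad \delta\geq\min\left(q^2,\frac{g^2T^2}{C}\right),
\end{equation}
where $C$ is a numerical constant.
\end{result}

It was noted in Ref.~\cite{Source} that special profiles of the potential give a gapless solution. By Result~\ref{R1}, such a solution never minimizes the grand potential.

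\section{Region of existence for repulsive potentials}\label{sec3}

In this section we assume in addition that
\begin{equation}\label{R}
\eta\equiv\frac12\inf_{\bf p}\,[g+2\nu({\bf p})]>0 .
\end{equation}
This holds whenever $\nu\geq0$. It also holds for every integrable radial $V\geq0$, since $\sin x/x>-1/4$. In particular, it covers the three potentials solved in Ref.~\cite{Source}. Square integrability gives $\inf\nu\leq0$, so that $\eta\leq g/2$.

Put $\tilde g=g-\eta$. Equations~(\ref{n1}) and (\ref{K}) give
\begin{equation}\label{comb}
\fl \tilde gn_1-K=\frac12\ip\left\{\left(f+\frac12\right)\left[(\tilde g+2\nu)\sqrt{\frac AB}+\tilde g\sqrt{\frac BA}\,\right]-(\tilde g+\nu)\right\}.
\end{equation}
Since $\tilde g+2\nu>0$, the square bracket is at least $2\sqrt{\tilde g(\tilde g+2\nu)}$. Furthermore,
\[
\tilde g+\nu-\sqrt{\tilde g(\tilde g+2\nu)}\leq\frac{\nu^2}{\tilde g+\nu}\leq\frac{4\nu^2}{g}.
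\]
It follows that at all admissible points
\begin{equation}\label{Delta}
W'\geq\delta+\eta n_1-\Delta,\qquad \Delta=\frac2g\ip\nu^2 .
\end{equation}
Every solution therefore has $\delta\leq\Delta$ and $n_1\leq\Delta/\eta$.

These two bounds limit the density and the temperature. The integrand of Eq.~(\ref{n1}) is nonnegative, and it is at least as large as each of $\frac14\sqrt{B/A}-\frac12$ and $T/\omega-\frac12$. For $p\leq p_0$ we have $B/A\geq gn_0/(p_0^2+\Delta)$ and $\omega\leq p_0^2+\Delta+3gn_0/2$. Integrating over this ball and setting $\Lambda=\frac12+6\pi^2\Delta/(\eta p_0^3)$, we find
\begin{equation}\label{box}
\fl n\leq\frac{16\Lambda^2}{g}(p_0^2+\Delta)+\frac{\Delta}{\eta},\qquad T\leq\Lambda(1+24\Lambda^2)(p_0^2+\Delta).
\end{equation}

We turn to the dependence on temperature. By Eq.~(\ref{R}), $A$ and $B$ increase with $n_0$ at a rate of at least $2\eta$. The admissible points with $\delta>0$ thus form an open half-line, on which $\omega'>0$. Equation~(\ref{chi}) shows that $\chi$ is strictly decreasing there, so $W'$ is strictly convex. By Eq.~(\ref{Delta}), $W'\to\infty$ as $n_0\to\infty$. A stable solution therefore exists if and only if $W'$ takes a negative value, and it is then the largest zero of $W'$.

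Now write
\[
W'=\delta+\ip\left[\left(f+\frac12\right)\omega'-\frac{g+\nu}{2}\right].
\]
This expression is continuous and strictly increasing in $T$. Heating at fixed $\mu$ moves the stable zero to smaller $n_0$ and $\delta$, until it ceases to exist. For $\mu>0$ we have $n_0>\mu/g$, so the bound (\ref{gapbound}) holds uniformly along this branch.

Finally, $n=-\partial W/\partial\mu$. Along a stable branch at fixed $T$ we get
\[
\frac{dn}{d\mu}=-\frac{\partial^2\Phi}{\partial\delta^2}+\frac{1}{W''}\left(\frac{\partial W'}{\partial\mu}\right)^2>0,
\]
where the first term is positive by Eq.~(\ref{hess}).

\begin{result}\label{R2}
Under condition (\ref{R}), Eqs.~(\ref{eqs}) have no solution outside the region (\ref{box}). For each $\mu$ there is a finite $T_*(\mu)\geq0$ such that a stable solution exists precisely for $0\leq T<T_*(\mu)$. This solution has positive compressibility, and its condensate density and gap decrease strictly with $T$. For $\mu>0$ the gap tends to a nonzero limit as $T\to T_*(\mu)$.
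\end{result}

We shall see in the next section that $T_*(\mu)>0$ for all sufficiently small positive $\mu$.

\section{Physical observables}\label{sec4}

We begin with the dilute gas, for which condition (\ref{R}) is not needed. Fix the potential and a number $\tau\geq0$, and let $n\to0$ with
\[
T=\tau^{2/3}T_0,\qquad T_0=4\pi\,[n/\zeta(3/2)]^{2/3},
\]
where $T_0$ is the condensation temperature of the ideal gas. The shape of the potential enters through
\begin{equation}\label{b}
b=\frac1g\ip\frac{\nu^2({\bf p})}{2p^2}.
\end{equation}
This is the ratio of the second Born term to the first: the scattering length has the expansion $a(1-b+\dots)$.

In \ref{ApA} we show that every solution has $\delta=O(n)$, and that uniformly in this range
\begin{equation}\label{exp}
n_1=\tau n+o(n),\qquad K=g\,(b\,n_0-\tau n)+o(n).
\end{equation}
Equations~(\ref{eqs}) then give $n_0=(1-\tau)n+o(n)$ and $\delta=gnd+o(n)$, where
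\[
d=b-(2+b)\tau .
\]
Since $\delta\geq0$, there is no solution for $d<0$. For $d>0$, \ref{ApA} shows that a solution exists, that it is unique, and that $W''\to g(1-b)$.

\begin{result}\label{R3}
Let $\tau_*=b/(2+b)$. For fixed $\tau$ and sufficiently small $n$, Eqs.~(\ref{eqs}) have no solution if $\tau>\tau_*$ and exactly one if $\tau<\tau_*$. In the second case, as $n\to0$,
\begin{eqnarray}
\frac{n_0}{n}\to1-\tau,\qquad \frac{\mu}{gn}\to(1-b)(1-\tau)+2\tau,\label{dil1}\\
\frac{\omega_0}{gn}\to\sqrt{[\,b-(2+b)\tau\,]\,[\,2+b-(4+b)\tau\,]}.\label{dil2}
\end{eqnarray}
The solution is a local minimum of $W$ if $b<1$ and a local maximum if $b>1$.
\end{result}

At $T=0$ the gap is $gn\sqrt{b(b+2)}$. The corrections to $\mu$ seen in Ref.~\cite{Source} thus do not vanish with the gas parameter: their relative size is $b$. The threshold $b=1$ is the one that, in Refs.~\cite{BZ,ZB}, decides whether a condensate forms at $\mu\leq0$.

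Table~\ref{tab} evaluates these formulas for the Gaussian, semi-transparent sphere and momentum-step potentials of Ref.~\cite{Source}. For radial potentials $b=(2a/\pi)\int_0^\infty(\nu/g)^2dp$, and we used $\int_0^\infty j_1^2(x)x^{-2}dx=\pi/15$. All three have $b<1$ for the parameters chosen there, but their solutions are lost well below $T_0$. Since $b\propto a/r_0$, the dilute solution becomes unstable when the range $r_0$ is reduced to a length of order $a$. The contact interaction cannot be approached along stable dilute solutions.

\begin{table}
\caption{Dilute-limit formulas for potentials of range $r_0$. The last three columns refer to $a/r_0=100/151$, the value used in Ref.~\cite{Source}. The gap is taken at $T=0$, and $\tau_*^{2/3}$ is the limiting value of $T/T_0$.}\label{tab}
\begin{center}
\begin{tabular}{lcccc}
\hline
$\nu({\bf p})/g$ & $b$ & $b$ & $\omega_0/gn$ & $\tau_*^{2/3}$\\
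\hline
$\exp(-p^2r_0^2/2)$ & $a/(\sqrt\pi\,r_0)$ & 0.37 & 0.94 & 0.29\\
$3j_1(pr_0)/(pr_0)$ & $6a/(5r_0)$ & 0.79 & 1.49 & 0.43\\
$\theta(1-pr_0)$ & $2a/(\pi r_0)$ & 0.42 & 1.01 & 0.31\\
\hline
\end{tabular}
\end{center}
\end{table}

To go beyond low densities, write $\nu=gs({\bf p})$ with a fixed shape $s$ that satisfies Eq.~(\ref{R}). Take $\mu>0$ such that $\delta=0$ is admissible; for $s\geq0$ this is true of every $\mu>0$. Now $B=A+2(\mu+\delta)s$ contains no explicit $g$, and
\begin{eqnarray}
\fl W'=\delta-gF(\delta),\nonumber\\
\fl F(\delta)=\frac12\ip\left\{1+s-\left(f+\frac12\right)\left[(1+2s)\sqrt{\frac AB}+\sqrt{\frac BA}\,\right]\right\}.\label{F}
\end{eqnarray}
All solutions with $\delta>0$ are thus given by quadratures: one chooses $\mu$, $T$ and $\delta$ with $F>0$, and reads off $g=\delta/F$ and $n=(\mu+\delta)/g+n_1$.

The function $F$ does not depend on $g$, and $dF/d\delta=\chi/g^2$. By the preceding sections it is increasing, strictly concave and bounded above, with infinite slope at $\delta=0$. Put $G(\mu,T)=F(0)$. If $G\geq0$, then $W'<0$ at small positive $\delta$, so a stable solution exists for every $g$. Equation~(\ref{exp}) with $\tau=0$ gives $G(\mu,0)=b\mu/g+o(\mu)$, which is positive for small $\mu$.

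Let now $g\to0$. Every solution has $\delta\leq\Delta=O(g)$, so $F(\delta)\to G$. There is then no solution if $G<0$, while $\delta\simeq gG$ if $G>0$.

A solution is stable when $\delta>\delta_*$, where $\delta_*$ is the unique root of $g\,dF/d\delta=1$. This is where $W'$ is smallest. A stable branch ends by merging with an unstable one at $\delta=\delta_*$, and $\delta_*\to0$ as $g\to0$.

To compute $\delta_*$, split the integral of Eq.~(\ref{chi}) at a small fixed momentum. The outer part stays bounded as $\delta\to0$. In the inner part we may replace $s$ by $1$, $(p^2-\mu)^2$ by $\mu^2$ and $B$ by $2\mu$. For $T>0$ we may also replace the square bracket by $2T/\omega^4$, while the last term has a bounded integral. The relative errors vanish with $\delta$ and the splitting momentum. Hence, as $\delta\to0$,
\[
\frac{dF}{d\delta}\simeq\frac{\sqrt\mu}{16\sqrt2\,\pi^2}\ln\frac1\delta\quad(T=0),\qquad
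\frac{dF}{d\delta}\simeq\frac{T}{16\pi\sqrt\delta}\quad(T>0).
\]
Here $\simeq$ means that the ratio tends to one, locally uniformly in $\mu$ and in $T>0$. The gap at $\delta_*$ is $\omega_*\simeq\sqrt{2\mu\delta_*}$, and $n\simeq\mu/g$.

\begin{result}\label{R4}
For the shapes and values of $\mu$ just specified, a stable solution exists at every coupling $g>0$ if and only if $G(\mu,T)\geq0$. If $G>0$, its gap satisfies $\omega_0\simeq\sqrt{2g\mu G}$ as $g\to0$. If $G<0$, there is no solution for small $g$. At the end of a stable branch the gap behaves, as $g\to0$, according to
\begin{equation}\label{terminal}
\fl \ln\frac{\omega_*}{\mu}\simeq-\frac12\sqrt{\frac{\pi}{na^3}}\quad(T=0),\qquad\quad \omega_*\simeq aT\sqrt{\frac\mu2}\quad(T>0).
\end{equation}
\end{result}

The laws (\ref{terminal}) do not involve the shape of the potential. They also show that the exponential and the linear dependence on $T$ implied by Eq.~(\ref{gapbound}) cannot be improved, apart from constants.

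For the step potential $s=\theta(1-pr_0)$ the integral (\ref{F}) is elementary at $T=0$ and $\delta=0$. With $w^2=2\mu r_0^2$,
\[
G(\mu,0)=\frac{4+(5w^2-4)\sqrt{1+w^2}-5w^3}{24\pi^2r_0^3}.
\]
The numerator behaves as $3w^2$ at small $w$ and as $-3w/2$ at large $w$. Removing the square root from $G=0$ gives $15w^2-40w+24=0$, and only the larger root solves the original equation. Thus $G\geq0$ precisely for $0<\mu\leq\mu_c$, where
\begin{equation}
\mu_c=\frac{44+8\sqrt{10}}{45\,r_0^2}.
\end{equation}
At weak coupling the solutions for this potential end near the density $\mu_c/(8\pi a)$, where the healing length is comparable to $r_0$.

\section{Single-particle spectrum without truncation}\label{sec5}

We return to the full operator (\ref{H}), with an even integrable potential $V\geq0$ of any strength. Fix $n_0>0$, $\mu$ and $T\geq0$. Averages refer to the Gibbs state of $\Ham$; at $T=0$ this is the equal-weight mixture of its ground states. The state is translation invariant.

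Put $N_0=n_0\Vol$, $N=\int\psi^\dagger\psi\,d{\bf x}$, $n=\langle N\rangle/\Vol$ and $u=\langle U\rangle/\Vol$. We assume that $u$ and $\langle N^2\rangle/\Vol^2$ stay bounded as $\Vol\to\infty$. The slope of the exact grand potential is
\begin{equation}\label{sigma}
\sigma=\left\langle\frac{\partial\Ham}{\partial N_0}\right\rangle .
\end{equation}
The exact variational condition of Ref.~\cite{Source}, whose truncated form is $W'=0$, reads $\sigma=0$.

Let $E_i$ be the eigenvalues of $\Ham$ and $w_i$ their statistical weights. For a Hermitian operator $Y$ define the nonnegative spectral function and its moments,
\begin{eqnarray*}
S_Y(\omega)=\sum_{E_j>E_i}(w_i-w_j)|Y_{ij}|^2\,\delta(\omega-E_j+E_i),\\
M_l(Y)=\int_0^\infty\omega^lS_Y(\omega)\,d\omega .
\end{eqnarray*}
Then $M_1(Y)=\frac12\langle[Y,[\Ham,Y]]\rangle$. For ${\bf k}\neq0$ we consider
\[
\fl X=i(c^\dagger-c),\qquad c=\frac{a_{\bf k}+a_{-{\bf k}}}{\sqrt2},\qquad
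\rho=\int d{\bf x}\,\cos({\bf kx})\,\psi^\dagger\psi .
\]
The function $S_X$ is a combination of the normal and anomalous single-particle spectral functions. In the quadratic approximation it is a single line at the quasiparticle energy.

Writing $\langle[\rho,X]\rangle=2i\,{\rm Im}\sum_{E_j>E_i}(w_i-w_j)\rho_{ij}X_{ji}$ and applying the Schwarz inequality gives Bogoliubov's inequality,
\begin{equation}\label{Bineq}
|\langle[\rho,X]\rangle|^2\leq4M_1(\rho)\,M_{-1}(X).
\end{equation}
Its use to exclude a gap goes back to Bogoliubov and Wagner \cite{QA,Wagner}; see also Refs.~\cite{Stringari,CDZ}. In the standard argument the zero mode is an operator and the symmetry is broken by a source. The density then commutes with the interaction, and $M_1(\rho)$ is given by the $f$-sum rule.

After the $c$-number replacement, $\rho$ no longer commutes with $U$. We show in \ref{ApB} that the only extensive correction to the $f$-sum rule is proportional to the slope (\ref{sigma}):
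\begin{equation}\label{fsum}
M_1(\rho)=\frac{\Vol}{2}\,(nk^2+n_0\sigma)+O(\Vol^{3/4}).
\end{equation}
This holds for all ${\bf k}$ in any fixed ball, with at most $O(\Vol^{1/2})$ exceptions. The ball contains a number of momenta proportional to $\Vol$, so the exceptions form a vanishing fraction. We also show there that
\begin{equation}\label{other}
\fl |\langle[\rho,X]\rangle|^2=2N_0,\qquad M_1(X)\leq D_k\equiv k^2-\mu+2gn+2\sqrt{gu}.
\end{equation}

The ratio $\bar\omega_{\bf k}^2=M_1(X)/M_{-1}(X)$ is the mean square frequency of the probability distribution $S_X(\omega)/[\omega M_{-1}(X)]$. Equations~(\ref{Bineq})--(\ref{other}) bound it from above.

\begin{result}\label{R5}
Under the assumptions of this section, for all but $O(\Vol^{1/2})$ momenta in any fixed ball,
\begin{equation}\label{nogap}
\bar\omega_{\bf k}^2\leq D_k\left(\frac{n}{n_0}k^2+\sigma\right)+O(\Vol^{-1/4}).
\end{equation}
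If $n_0$ satisfies the exact variational condition $\sigma=0$, then in the thermodynamic limit $S_X$ has weight at frequencies not exceeding $k\sqrt{D_kn/n_0}$, and the single-particle spectrum has no gap.
\end{result}

By Chebyshev's inequality, frequencies above a fixed value $\Omega$ carry at most a fraction $\bar\omega_{\bf k}^2/\Omega^2$ of $M_{-1}(X)$. For $\sigma=0$ this is $O(k^2)$, so a gapped branch contributes a vanishing part of the static response as $k\to0$.

Equation~(\ref{nogap}) should be compared with the truncated spectrum $\omega^2=B\,(k^2+\delta)$. There the place of $\sigma$ is taken by $\delta$, which is the slope of the $c$-number part of the potential alone. The truncated variational condition sets $\delta+gn_1-K$ to zero, and not $\delta$. This mismatch produces the gap.

\section{Summary and discussion}\label{sec6}

We have analyzed the coupled equations of the quadratic approximation for general nonlocal potentials and at all temperatures. Our conclusions are the following.

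\begin{enumerate}
\item At given $\mu$ and $T$ the grand potential has at most one local minimum, and that minimum is always gapped. The gap found in Ref.~\cite{Source} for three potentials is therefore a property of every stable solution, including those for sign-changing interactions.
\item For radial repulsive potentials, and more generally under condition (\ref{R}), no solutions exist above a finite density or temperature. The gap decreases on heating, and for $\mu>0$ it stays nonzero up to the end of the branch.
\item In the dilute limit the solution is given by Eqs.~(\ref{dil1}) and (\ref{dil2}). It is stable for $b<1$ and unstable for $b>1$. It is lost while the condensate fraction is still $2/(2+b)$, so these equations do not describe the condensation transition.
\item At weak coupling the region of existence is determined by the sign of the single integral $G(\mu,T)$. The gap at the end of a branch obeys the universal laws (\ref{terminal}).
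\item For the untruncated Hamiltonian with $V\geq0$, the variational condition excludes a gap at any coupling and temperature, provided that the density fluctuations and the interaction energy are bounded as in Sec.~\ref{sec5}.
\end{enumerate}

The infrared growth of $\chi$ in Eqs.~(\ref{ir0}) and (\ref{irT}) is the familiar divergence of the longitudinal response of a condensate \cite{GN,NN}. The momenta $\sqrt{\delta_*}$ behind Eq.~(\ref{terminal}) have the form of the Ginzburg scales at which this divergence spoils perturbation theory \cite{Dupuis}. The thermal singularity is also responsible for the first-order transitions of other mean-field schemes \cite{SG,NRS}.

The absence of a gap in the exact theory is the generally accepted conclusion \cite{HP,QA,Wagner}. What Result~\ref{R5} adds is a finite-volume bound for the $c$-number Hamiltonian in terms of the slope $\sigma$, with no use of perturbation series or of regularity of the self-energies. It meets the objection raised in Ref.~\cite{Source} within the framework of that work. Together with Result~\ref{R1}, it shows that the gap is an unavoidable feature of the truncated equations and is caused by the truncation.

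Some questions remain open. Uniqueness at fixed total density has been proved in the dilute limit and along each connected stable branch, but we have not excluded that two separate branches overlap in density. Result~\ref{R3} does not decide the borderline cases $b=1$ and $\tau=\tau_*$. Hard-core potentials, which have no Fourier transform, are not covered.

\appendix

\section{Existence and uniqueness in the dilute limit}\label{ApA}

Here $C$ denotes constants that depend only on the potential and on $\tau$. Let $0<n_0\leq2n$ and $\delta\geq0$, and take $n$ so small that $2n_0\sup|\nu|\leq p_0^2/2$. Then $B\geq A$ for $p\leq p_0$ and $B\geq A/2$ for $p>p_0$. All these points are admissible, and $\omega\geq p^2/2$. Equations~(\ref{n1}) and (\ref{K}) can be rewritten as
\begin{eqnarray}
n_1=\ip\frac{\alpha-\omega}{2\omega}+\frac12\ip\left(\frac1A+\frac1B\right)\omega f,\label{A1}\\
K=n_0\ip\frac{\nu^2}{B+\omega}-\ip\frac{\nu}{B}\,\omega f .\label{A2}
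\end{eqnarray}
Both terms of Eq.~(\ref{A1}) are nonnegative, and comparing the thermal terms gives $K\leq Cn_0+2n_1\sup|\nu|$. A solution has $n_0,n_1\leq n$ and $\delta\leq K$, so that $\delta\leq Cn$. We restrict $\delta$ to such a range from now on.

Since $\alpha-\omega=n_0^2\nu^2/(\alpha+\omega)\leq n_0|\nu|$, the first integrand in Eq.~(\ref{A1}) is at most $C\min(n/p^2,n^2/p^4)$. Its integral is $O(n^{3/2})$. The first integral in Eq.~(\ref{A2}) tends to $gb$ by dominated convergence, with majorant $C\nu^2/p^2$.

The thermal terms are absent for $\tau=0$. For $\tau>0$ we have $T\propto n^{2/3}$, so $n_0/T$ and $\delta/T$ tend to zero. Substitute ${\bf p}=\sqrt T\,{\bf k}$. Then $A/T$, $B/T$ and $\omega/T$ tend to $k^2$, and $\nu\to g$. Because $\omega f$ is a decreasing function of $\omega$, both thermal integrands are bounded by $C/(e^{k^2/2}-1)$. The two terms are therefore asymptotic to $\zeta(3/2)(T/4\pi)^{3/2}=\tau n$ and to $g\tau n$, respectively. These limits hold along every sequence in the stated range and hence uniformly. This proves Eq.~(\ref{exp}).

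Let $d>0$, which implies $\tau<1$. Consider the rectangle
\[
|n_0-(1-\tau)n|\leq\kappa n,\qquad |\delta-gnd|\leq2gb\kappa n,
\]
with $\kappa$ so small that $n_0/n$ and $\delta/n$ are bounded away from zero on it. For small $n$, every solution lies in this rectangle by Eq.~(\ref{exp}). By the same equation, the map
\begin{equation}\label{map}
(n_0,\delta)\mapsto(n-n_1,\,K-gn_1)
\end{equation}
sends the rectangle into itself. Its fixed points are the solutions of Eqs.~(\ref{eqs}).

Denote derivatives of $\Phi$ with respect to $n_0$ and $\delta$ by the subscripts $0$ and $\delta$. Equation~(\ref{hess}) gives
\begin{eqnarray*}
-\Phi_{\delta\delta}=\ip\left[\left(f+\frac12\right)\frac{n_0^2\nu^2}{\omega^3}+\frac{f(1+f)}{T}\frac{\alpha^2}{\omega^2}\right],\\
-\Phi_{00}=\ip\nu^2A^2\left[\frac{f+1/2}{\omega^3}+\frac{f(1+f)}{T\omega^2}\right].
\end{eqnarray*}
We use $f\leq T/\omega$, $f(1+f)\leq T^2/\omega^2$ and $n_0|\nu|\leq\alpha$. Each term containing $f$ is then at most $CT/A^2$, and its integral is $O(T/\sqrt\delta)=O(n^{1/6})$. The remaining part of $\Phi_{\delta\delta}$ is $O(n_0^2\delta^{-3/2})=O(n^{1/2})$. The remaining part of $-\Phi_{00}$ tends to $gb$ by dominated convergence.

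Concavity gives $\Phi_{0\delta}^2\leq\Phi_{00}\Phi_{\delta\delta}$. Thus, uniformly on the rectangle,
\[
\Phi_{00}\to-gb,\qquad \Phi_{0\delta}\to0,\qquad \Phi_{\delta\delta}\to0 .
\]
The only entry of the Jacobian of the map (\ref{map}) with a nonzero limit is $\partial(K-gn_1)/\partial n_0\to gb$. In the norm $\max(|n_0|,|\delta|/2gb)$ the map is therefore a contraction with factor $\frac12+o(1)$, and it has exactly one fixed point. At that point
\[
W''=g+\Phi_{00}+2g\Phi_{0\delta}+g^2\Phi_{\delta\delta}\to g(1-b).
\]

\section{Double commutators for the untruncated Hamiltonian}\label{ApB}

The moment $M_1(Y)$ is the coefficient of $\theta^2$ in $\langle e^{-i\theta Y}\Ham e^{i\theta Y}\rangle$. We find it by transforming the field in Eq.~(\ref{H}). For operator-valued functions of $({\bf x},{\bf y})$ introduce
\[
(P,Q)=\int d{\bf x}\,d{\bf y}\,V({\bf x}-{\bf y})\langle P^\dagger Q\rangle,\qquad \|P\|^2=(P,P).
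\]
This form obeys the Schwarz inequality because $V\geq0$. Note that $\|\psi({\bf x})\psi({\bf y})\|^2=2u\Vol$, and that the periodized potential has integral $g$ over the box.

Put $\xi=\cos({\bf kx})$ and $m_j=\Vol^{-1}\int\xi^j\psi\,d{\bf x}$, so that
\[
m_1=\frac{c}{\sqrt{2\Vol}},\qquad m_2=\frac{\sqrt{n_0}}{2}+\frac{a_{2{\bf k}}+a_{-2{\bf k}}}{4\sqrt\Vol}.
\]
Since the zero mode is absent, $[\psi({\bf x}),\psi^\dagger({\bf y})]=\delta({\bf x}-{\bf y})-1/\Vol$. It follows that
\begin{equation}\label{B1}
[\psi,\rho]=\xi\psi-m_1,\qquad [m_1,\rho]=m_2 .
\end{equation}
Translation invariance gives $\langle m_2\rangle=\sqrt{n_0}/2$. Hence $\langle[c,\rho]\rangle=\sqrt{N_0/2}$ and $\langle[\rho,X]\rangle=i\sqrt{2N_0}$, which is the first relation in Eq.~(\ref{other}).

To second order in $\theta$, Eq.~(\ref{B1}) yields
\begin{equation}\label{B2}
e^{-i\theta\rho}\psi\,e^{i\theta\rho}=e^{i\theta\xi}\left[\psi-i\theta m_1+\frac{\theta^2}{2}(m_2-\xi m_1)\right].
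\end{equation}
The operators $\psi$, $m_1$ and $m_2$ commute with one another, and the phase $e^{i\theta\xi}$ affects only the kinetic energy.

The term with $m_2$ is a uniform shift of the field, which enters linearly at this order. Its part with $a_{\pm2{\bf k}}$ multiplies an operator of zero momentum and has zero average. Its $c$-number part changes $N_0$ into $N_0(1+\theta^2/2)$ and contributes $N_0\sigma/2$. We omit $m_2$ in the rest of the calculation.

The gradient of the right-hand side of Eq.~(\ref{B2}) is
\[
e^{i\theta\xi}\left[\nabla\psi+i\theta\,\psi\nabla\xi+\frac{\theta^2}{2}m_1\nabla\xi\right].
\]
The kinetic energy therefore contributes $k^2n\Vol/2+k^2\langle c^\dagger c\rangle/2$. The contribution of the $\mu$ term is proportional to $\Vol\langle m_1^\dagger m_1\rangle-{\rm Re}\int\xi\langle\psi^\dagger m_1\rangle d{\bf x}$, which is zero. With subscripts indicating the arguments, the interaction contributes
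\[
\fl R=\frac12\|m_1(\psi_{\bf x}+\psi_{\bf y})\|^2-{\rm Re}\left(\psi_{\bf x}\psi_{\bf y},\;m_1^2+\frac{m_1}{2}(\xi_{\bf x}\psi_{\bf y}+\xi_{\bf y}\psi_{\bf x})\right).
\]
Altogether we have the exact identity
\begin{equation}\label{B3}
M_1(\rho)=\frac{\Vol}{2}(nk^2+n_0\sigma)+\frac{k^2}{2}\langle c^\dagger c\rangle+R .
\end{equation}

Define $z_{\bf k}=\|m_1\psi_{\bf y}\|^2=g\langle m_1^\dagger Nm_1\rangle$. Since $\Vol m_1^\dagger m_1\leq N$, we also have $\|m_1^2\|^2\leq z_{\bf k}$. The Schwarz inequality and $|\xi|\leq1$ give
\[
|R|\leq2z_{\bf k}+3\sqrt{u\Vol z_{\bf k}} .
\]
By momentum conservation,
\[
z_{\bf k}\leq\frac{g}{4\Vol}\langle N(a^\dagger_{\bf k}a_{\bf k}+a^\dagger_{-{\bf k}}a_{-{\bf k}})\rangle .
\]
Summing over ${\bf k}\neq0$, we obtain
\[
\sum_{\bf k}\left(z_{\bf k}+\langle c^\dagger c\rangle\right)\leq\frac{g\langle N^2\rangle}{2\Vol}+\langle N\rangle=O(\Vol).
\]
The summand can exceed $\Vol^{1/2}$ for at most $O(\Vol^{1/2})$ momenta. For all others $R=O(\Vol^{3/4})$, and Eq.~(\ref{B3}) becomes Eq.~(\ref{fsum}).

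Finally, $X$ generates the shift $\psi\to\psi-\theta\varphi$ with $\varphi=\sqrt{2/\Vol}\,\xi$. Therefore
\[
M_1(X)=k^2-\mu+\frac12\|\varphi_{\bf x}\psi_{\bf y}+\varphi_{\bf y}\psi_{\bf x}\|^2+{\rm Re}\,(\psi_{\bf x}\psi_{\bf y},\,\varphi_{\bf x}\varphi_{\bf y}).
\]
From $\int\varphi^2d{\bf x}=1$ and $\varphi^2\leq2/\Vol$ we get $\|\varphi_{\bf x}\psi_{\bf y}\|^2=gn$ and $\|\varphi_{\bf x}\varphi_{\bf y}\|^2\leq2g/\Vol$. The last two terms of $M_1(X)$ are thus at most $2gn$ and $2\sqrt{gu}$. This proves the second relation in Eq.~(\ref{other}).

\section*{References}
\begin{thebibliography}{99}
\bibitem{Bogoliubov} Bogoliubov N N 1947 {\it J. Phys. (USSR)} {\bf 11} 23
\bibitem{Anderson} Anderson M H, Ensher J R, Matthews M R, Wieman C E and Cornell E A 1995 {\it Science} {\bf 269} 198
\bibitem{Davis} Davis K B {\it et al} 1995 {\it Phys. Rev. Lett.} {\bf 75} 3969
\bibitem{Ginibre} Ginibre J 1968 {\it Commun. Math. Phys.} {\bf 8} 26
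\bibitem{LSY} Lieb E H, Seiringer R and Yngvason J 2005 {\it Phys. Rev. Lett.} {\bf 94} 080401
\bibitem{Beliaev} Beliaev S T 1958 {\it Sov. Phys. JETP} {\bf 7} 289 and 299
\bibitem{HP} Hugenholtz N M and Pines D 1959 {\it Phys. Rev.} {\bf 116} 489
\bibitem{GA} Girardeau M and Arnowitt R 1959 {\it Phys. Rev.} {\bf 113} 755
\bibitem{SS} S\"ut\H{o} A and Sz\'epfalusy P 2008 {\it Phys. Rev.} A {\bf 77} 023606
\bibitem{CDZ} Cornean H D, Derezi\'nski J and Zi\'n P 2009 {\it J. Math. Phys.} {\bf 50} 062103
\bibitem{Source} Bulakhov M S, Peletminskii A S, Peletminskii S V, Slyusarenko Yu V and Sotnikov A G 2018 Re-examining the quadratic approximation in theory of a weakly interacting Bose gas with condensate: the role of nonlocal interaction potentials, arXiv:1804.10398
\bibitem{BZ} Bru J-B and Zagrebnov V A 1998 {\it J. Phys. A: Math. Gen.} {\bf 31} 9377
\bibitem{ZB} Zagrebnov V A and Bru J-B 2001 {\it Phys. Rep.} {\bf 350} 291
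\bibitem{AVZ} Angelescu N, Verbeure A and Zagrebnov V A 1992 {\it J. Phys. A: Math. Gen.} {\bf 25} 3473
\bibitem{NRS} Napi\'orkowski M, Reuvers R and Solovej J P 2018 {\it Arch. Ration. Mech. Anal.} {\bf 229} 1037; {\it Commun. Math. Phys.} {\bf 360} 347
\bibitem{HFB25} Self-consistent Hartree-Fock-Bogoliubov approach for bosons: self-eliminating divergence and pure pair condensate, 2025, arXiv:2506.13413
\bibitem{OpenAI} OpenAI 2026 Quantum depletion for fixed bounded repulsive potentials, preprint, github.com/openai/math
\bibitem{DP} Derezi\'nski J and Pettinari L 2026 Phonon dispersion relation in weakly coupled Bose gas beyond Bogoliubov approximation, arXiv:2610.27810
\bibitem{QA} Bogoliubov N N 1970 {\it Lectures on Quantum Statistics} vol 2 {\it Quasi-Averages} (New York: Gordon and Breach)
\bibitem{Wagner} Wagner H 1966 {\it Z. Phys.} {\bf 195} 273
\bibitem{Stringari} Stringari S 1995 in {\it Bose-Einstein Condensation} ed A Griffin, D W Snoke and S Stringari (Cambridge: Cambridge University Press)
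\bibitem{GN} Gavoret J and Nozi\`eres P 1964 {\it Ann. Phys. (N.Y.)} {\bf 28} 349
\bibitem{NN} Nepomnyashchii A A and Nepomnyashchii Yu A 1975 {\it JETP Lett.} {\bf 21} 1
\bibitem{Dupuis} Dupuis N 2011 {\it Phys. Rev.} E {\bf 83} 031120
\bibitem{SG} Shi H and Griffin A 1998 {\it Phys. Rep.} {\bf 304} 1
\end{thebibliography}

\end{document}
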